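\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf The query complexity of shortest paths\\[2mm] in expander graphs}\\[5mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study how many adjacency lists of a $d$-regular expander on $n$ vertices must be read to find a shortest path from a given source to a typical target. Suppose that the nontrivial eigenvalues have modulus at most $\la$, and define $\kappa>1$ by $\la/d=2\sqrt\kappa/(1+\kappa)$. We show that balanced bidirectional search reads $O(n^\gamma)$ lists, where $\gamma=\log(d-1)/\log(\kappa(d-1))<1$. For every $d\ge3$ and all but countably many $\la$, no algorithm has a better exponent than this search. The optimal exponent equals $\gamma$ when $\la=2\sqrt{b(d-b)}$ for an integer $b$. It is $\gamma-o(1)$ as $d\to\infty$, uniformly in $\la$, even if the source is random too. A budget of order $\sqrt n$ suffices for Ramanujan graphs and for no larger value of $\la$.
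\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Bidirectional search, as studied by Pohl~\cite{Pohl} in 1971, finds a shortest path by growing a ball around each endpoint until the two balls meet. It takes linear time in the worst case, but on many networks it inspects only a small part of the graph. Sublinear bounds have been proved for random graphs with given degrees or weights~\cite{BN,Cerf} and for hyperbolic random graphs~\cite{BFF}. Bl\"asius and Wilhelm~\cite{BW} gave a deterministic criterion in terms of the growth of the two balls.

Alon, Gr{\o}nlund, J{\o}rgensen and Larsen~\cite{AGJL} studied what spectral expansion alone guarantees. Consider a $d$-regular graph on $n$ vertices whose nontrivial eigenvalues have modulus at most $\la$. They showed that for every source and all but $\delta n$ targets the search visits
\begin{equation}\label{eq:old}
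O\bigl((d-1)^{\lceil\frac14\log_{d/\la}(n/\delta)\rceil}\bigr)
\end{equation}
vertices, and they obtained $O(\sqrt n\log^{3/2}n)$ for most targets in Ramanujan graphs. They also proved that every algorithm needs $\Omega(\sqrt n)$ queries on random regular graphs. The bound~\eqref{eq:old} is sublinear only if $\la<d/(d-1)^{1/4}$. This leaves a polynomial gap for every $\la>2\sqrt{d-1}$, and for weak expanders it leaves every exponent between $1/2$ and $1$ possible.

In this article we improve both bounds and identify the exponent. The upper bound combines a balancing rule with the classical Chebyshev estimate for neighbourhoods~\cite{CFM,Kahale}. Most of the work lies in the lower bounds. We construct expanders in which balls first grow as fast as the degree permits and then as slowly as the spectrum permits. We then hide shortcuts across the slow region by switching random pairs of edges.

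Haeupler et al.~\cite{HHRTT} used a hidden shortcut to prove instance optimality of bidirectional search, see also~\cite{BJTWY}. Those results concern algorithms that are correct on all inputs, and they do not determine the cost on expanders. Here an algorithm may rely on expansion and may fail for half of the targets. Layered expanders also appear in work of Lubetzky and Sly~\cite{LS}, and Alon, Ganguly and Srivastava~\cite{AGS} attach trees to Ramanujan graphs while controlling the spectrum.

\subsection{The query model}

An \emph{$(n,d,\la)$-graph} is a simple $d$-regular graph on $\{1,\dots,n\}$ whose adjacency eigenvalues $d=\la_1\ge\dots\ge\la_n$ satisfy $|\la_i|\le\la$ for $i\geq2$. Throughout,
\[ d\ge3,\qquad q=d-1,\qquad 2\sqrt q\le\la<d. \]
The graph is \emph{Ramanujan} if one can take $\la=2\sqrt q$. We write $B(X,r)$ for the set of vertices within distance $r$ of $X$. Note that $|B(v,r)|\le 3q^r$ for a vertex $v$. Implicit constants may depend on all fixed parameters, but not on the size of the graph.

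An algorithm receives $n,d,\la$, a source $s$ and a target $t$. A \emph{query} names an arbitrary vertex and returns the set of its neighbours. The algorithm may be randomised, and it \emph{succeeds} if it outputs a shortest path from $s$ to $t$.

\begin{defi}
Fix $d$ and $\la$. Let $\Q(n)$ be the least $T$ such that some algorithm with at most $T$ queries succeeds with probability at least $1/2$ on every $(n',d,\la)$-graph with $n'\le n$, for every $s$ and a uniform $t$. Define $\Q^\circ(n)\le\Q(n)$ in the same way with $s$ and $t$ independent and uniform.
\end{defi}

\emph{Balanced search} maintains two balls $B(s,i)$ and $B(t,j)$, starting from $i=j=0$. While they are disjoint, it picks one with the smaller number of vertices and increases its radius by one, by querying its outer sphere. When the balls first meet we have $i+j=\dist(s,t)$, and a common vertex yields a shortest path.

\subsection{Main results}

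Define $\kappa=\kappa(\la)\in(1,q]$ and $\gamma\in[\frac12,1)$ by
\[ \frac\la d=\frac{2\sqrt\kappa}{1+\kappa},\qquad \gamma=\frac{\log q}{\log q+\log\kappa}. \]

\begin{thm}\label{thm:upper}
For every $(n,d,\la)$-graph, every source $s$ and every $\delta\in(0,1)$, balanced search makes at most $2(12n/\delta)^\gamma$ queries for all but at most $\delta n$ targets.
\end{thm}

The exponent $\gamma$ is always smaller than the one in~\eqref{eq:old}, because $(d/\la)^2<\kappa\le q$. For example, if $\la=d^{3/4}$ and $d\to\infty$, the two exponents tend to $2/3$ and $1$.

To describe the optimal exponent we need the slowest growth rate that is compatible with a given spectral radius.

\begin{defi}
Let $a_\ell(\la)$ be the infimum of $|B(X,\ell)|/|X|$ over all finite $d$-regular graphs and nonempty vertex sets $X$ such that the subgraph induced by $B(X,\ell)$ has largest eigenvalue at most $\la$. Since $a_{\ell+\ell'}\ge a_\ell a_{\ell'}$, we can define
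\[ \kappa_*(\la)=\lim_{\ell\to\infty}a_\ell(\la)^{1/\ell},\qquad \gamma_*=\frac{\log q}{\log q+\log\kappa_*(\la)}. \]
\end{defi}

Graphs of large girth show that $\kappa_*\le q$, and Lemma~\ref{le:cheb} gives $\kappa_*\ge\kappa$. The function $\kappa_*$ is nonincreasing, so it has at most countably many discontinuities.

\begin{thm}\label{thm:main}
Fix $d\ge3$.
\begin{enumerate}
\item[(i)] If $\la>2\sqrt q$ and $\kappa_*$ is continuous at $\la$, then $\Q(n)=n^{\gamma_*+o(1)}$, and balanced search attains this bound.
\item[(ii)] If $\la=2\sqrt{b(d-b)}$ for an integer $1\le b<d/2$, so that $\kappa=(d-b)/b$, then for large $n$
\[ n^\gamma(\log n)^{-6}\le\Q(n)\le2(24n)^\gamma. \]
\item[(iii)] If $\la=2\sqrt q$, then $\Q(n)=\Theta(\sqrt n)$. For every larger $\la$ we have $\liminf_n\log\Q(n)/\log n>1/2$, and this limit inferior tends to $1$ as $\la\uparrow d$.
\end{enumerate}
\end{thm}

For large degrees, the explicit exponent $\gamma$ is asymptotically correct for all $\la$, and a random source does not help.

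\begin{thm}\label{thm:uniform}
For every $\eps>0$ there is $d_0$ such that for all $d\ge d_0$ and $\la\in[2\sqrt q,d)$, and all sufficiently large $n$,
\[ n^{\gamma-\eps}\le\Q^\circ(n)\le\Q(n)\le2(24n)^\gamma. \]
\end{thm}

\begin{rem}
We have no closed formula for $\kappa_*$ at general $\la$, and we do not know whether it has any discontinuities. For fixed $d$ and $\la>2\sqrt q$ we do not determine the exact exponent of $\Q^\circ$.
\end{rem}

We use three results from the literature. In the first two, $d\geq3$ is fixed.
\begin{enumerate}
\item[(F1)] For large even $n$, a uniform $d$-regular graph on $n$ vertices is Ramanujan with probability at least $1/2$ (Huang, McKenzie and Yau~\cite{HMY}).
\item[(F2)] An algorithm with $o(\sqrt n)$ queries finds a path between two given distinct vertices of a uniform $d$-regular graph with probability $o(1)$, see~\cite{AGJL}.
\item[(F3)] The edges of a bipartite graph of maximal degree $\Delta$ can be given signs so that the signed adjacency matrix has norm at most $2\sqrt\Delta$ (Marcus, Spielman and Srivastava~\cite{MSS}).
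\end{enumerate}
Together, (F1) and (F2) show that for every $\la\ge2\sqrt q$
\begin{equation}\label{eq:sqrt}
\Q(n)\ge\Q^\circ(n)=\Omega(\sqrt n).
\end{equation}

Section~\ref{sec:upper} contains the upper bounds. We complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:worst} and that of Theorem~\ref{thm:uniform} in Section~\ref{sec:uniform}.

\section{The upper bounds}\label{sec:upper}

We start with a form of the Chebyshev estimate, compare~\cite{CFM,Kahale}.

\begin{lemma}\label{le:cheb}
For a nonempty vertex set $X$ of an $(n,d,\la)$-graph and an integer $r\ge0$,
\begin{equation}\label{eq:cheb}
\frac1{|B(X,r)|}\le\frac1n+\frac4{\kappa^r|X|},\qquad\text{and hence}\qquad n-|B(X,r)|\le\frac{4n^2}{\kappa^r|X|}.
\end{equation}
Moreover, $a_r(\la)\ge\kappa^r/4$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix, $T_r$ the Chebyshev polynomial of the first kind and $f=T_r(A/\la)1_X$. Put $\tau=T_r(d/\la)=(\kappa^{r/2}+\kappa^{-r/2})/2$. The function $f$ is supported on $B(X,r)$ and sums to $\tau|X|$, so $\tau^2|X|^2\le|B(X,r)|\,\|f\|^2$. Since $|T_r|\le1$ on $[-1,1]$, we have $\|f\|^2\le\tau^2|X|^2/n+|X|$. This gives~\eqref{eq:cheb}.

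The function $f$ does not change when $A$ is replaced by the adjacency matrix induced on $B(X,r)$. In the situation defining $a_r(\la)$ that matrix has norm at most $\la$. Hence $\|f\|^2\le|X|$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $1\le x<n$, and let $X$ be the smallest ball around $s$ with more than $x$ vertices. The number of queries made on one side is the size of that ball just before its last enlargement. If the search makes more than $2x$ queries, there is therefore a stage at which $B(s,i)$ and $B(t,j)$ are disjoint and both have more than $x$ vertices. Then $X\subset B(s,i)$ and $3q^j>x$, so
\begin{equation}\label{eq:far}
t\notin B(X,r),\quad\text{where $r\geq 0$ is the least integer with }3q^r>x.
\end{equation}
Neither $X$ nor $r$ depends on $t$. With $\theta=\log\kappa/\log q\le1$ we have $\kappa^r\ge x^\theta/3$. By~\eqref{eq:cheb}, at most $12n^2x^{-1-\theta}=12n^2x^{-1/\gamma}$ targets satisfy~\eqref{eq:far}. Take $x=(12n/\delta)^\gamma$. If this is at least $n$, the claim is trivial.
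\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:uniform}]
Theorem~\ref{thm:upper} with $\delta=1/2$ gives $\Q(n)\le2(24n)^\gamma$. It remains to treat Theorem~\ref{thm:main}(i).

Fix $\la'\in(\la,d)$ and $\ell$ with $\kappa':=a_\ell(\la')^{1/\ell}>1$. A set $S$ in an $(n,d,\la)$-graph induces a subgraph with largest eigenvalue at most $\la+d|S|/n$. Hence there is $\eta>0$ such that $|B(S,\ell)|\ge(\kappa')^\ell|S|$ whenever $|S|\le\eta n$. Starting from the set $X$ of the previous proof, we iterate this until the size exceeds $\eta n$ and then apply~\eqref{eq:cheb}. Thus at least half of all vertices lie within distance $\log(n/x)/\log\kappa'+O(1)$ of $X$.

If $x$ is a sufficiently large constant multiple of $n^{\log q/\log(q\kappa')}$, none of these vertices satisfies~\eqref{eq:far}, and $2x$ queries suffice for them. Let $\ell\to\infty$ and then $\la'\downarrow\la$.
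\end{proof}

\section{The case of a prescribed source}\label{sec:worst}

We assemble the hard graphs from copies of one finite piece. Section~\ref{ssn:blocks} describes these pieces, Section~\ref{ssn:aux} provides three lemmas, and Section~\ref{ssn:proof} contains the construction.

\subsection{Blocks}\label{ssn:blocks}

A \emph{piece} is a finite simple graph $Y$ with additional unpaired half-edges, such that every vertex has total degree $d$. Each unpaired half-edge is called either an \emph{entrance} or an \emph{exit}. Let $A_Y$ be the adjacency matrix. For a parameter $\alpha\in(0,1]$ and a real function $f$ on the vertices, put
\[ \Phi_Y(f)=\alpha^{-1}\sum_{\text{entrances}}f(v)^2+\alpha\sum_{\text{exits}}f(v)^2,\qquad \la_\alpha=\alpha^{-1}+q\alpha\ge2\sqrt q, \]
where $v$ is the vertex carrying the half-edge. These terms pay for edges that join an exit to an entrance, through the inequality
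\begin{equation}\label{eq:amgm}
2|f(u)f(v)|\le yf(u)^2+y^{-1}f(v)^2\qquad(y>0).
\end{equation}

\begin{defi}
A piece $Y$ with $\beta\ge1$ entrances and $\omega$ exits is a \emph{$\la$-block} if there is $\alpha\in(0,1]$ with $\la_\alpha<\la$ and
\begin{equation}\label{eq:block}
|\ip f{A_Yf}|+\Phi_Y(f)\le\la\|f\|^2\quad\text{for all }f.
\end{equation}
It has \emph{depth} $g\geq1$ if every path from a vertex with an entrance to a vertex with an exit has at least $g$ vertices.
\end{defi}

Taking $f=1$ and using $\la<d$ gives $\beta(\alpha^{-1}-1)<\omega(1-\alpha)$, so $\omega>\beta$.

To verify~\eqref{eq:block} we use a weighted form of the orientation bound of Hayes~\cite{Hayes}. Give weight $\alpha^{-1}$ to entrances, weight $\alpha$ to exits, and positive weights with product one to the two halves of each edge. The \emph{load} of a vertex is the sum of its $d$ weights. By~\eqref{eq:amgm}, inequality~\eqref{eq:block} holds if all loads are at most $\la$.

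For example, consider a tree with at most one entrance, rooted at the entrance if there is one. Give each edge weight $\alpha$ at the parent and $\alpha^{-1}$ at the child. With these \emph{standard weights} all loads are at most $\la_\alpha$.

\begin{prop}\label{prop:block}
If there is a $\la$-block of depth $g$ with $\beta$ entrances and $\omega$ exits, then for large $n$
\[ \Q(n)\ge n^{\gamma'}(\log n)^{-6},\qquad\text{where}\quad\gamma'=\frac{g\log q}{g\log q+\log(\omega/\beta)}. \]
\end{prop}

\subsection{Auxiliary lemmas}\label{ssn:aux}

To \emph{cut} an edge means to replace it by two entrances. The first lemma controls the effect of cutting distant edges in tree-like regions. It is a discrete version of the IMS localisation formula, see~\cite{Simon}.

\begin{lemma}\label{le:cut}
Let $Y'$ arise by cutting some edges of a piece $Y$ without entrances. Let $Z$ be the set of vertices of $Y'$ carrying an entrance or an exit, and let $\rho\geq1$ be an integer. Suppose that the vertices at distance less than $\rho$ from $Z$ induce a forest in $Y'$ with at most one entrance in each tree. Then there is a function $\chi$ with values in $[0,1]$ such that, for all $f$ and with $h=\chi f$,
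\[ |\ip f{A_{Y'}f}-\ip h{A_Yh}|+\Phi_{Y'}(f)\le\la_\alpha\bigl(\|f\|^2-\|h\|^2\bigr)+2d\rho^{-2}\|f\|^2. \]
\end{lemma}

\begin{proof}
Put $\vartheta(v)=\frac\pi2\min\{1,\dist(v,Z)/\rho\}$, $\chi=\sin\vartheta$ and $f_1=f\cos\vartheta$. For an edge $uv$,
\[ f(u)f(v)-h(u)h(v)-f_1(u)f_1(v)=f(u)f(v)\bigl(1-\cos(\vartheta(u)-\vartheta(v))\bigr), \]
and the last factor lies in $[0,2\rho^{-2}]$. So $\ip f{A_{Y'}f}$ differs from $\ip h{A_{Y'}h}+\ip{f_1}{A_{Y'}f_1}$ by at most $2d\rho^{-2}\|f\|^2$.

As $h$ vanishes on $Z$, we have $\ip h{A_{Y'}h}=\ip h{A_Yh}$. The function $f_1$ is supported on the forest and equals $f$ on $Z$. The standard weights therefore give $|\ip{f_1}{A_{Y'}f_1}|+\Phi_{Y'}(f)\le\la_\alpha\|f_1\|^2$. Finally, $\|f_1\|^2=\|f\|^2-\|h\|^2$.
\end{proof}

The next lemma turns any slowly growing set into a block.

\begin{lemma}\label{le:slow}
Let $2\sqrt q\le\la'<\la$. There is a constant $C$ such that for every large $\ell$ there is a $\la$-block of depth $\ell$ with $\omega/\beta\le Ca_\ell(\la')$.
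\end{lemma}

\begin{proof}
Take $\alpha=q^{-1/2}$, so that $\la_\alpha=2\sqrt q$. Fix $\rho$ with $\la'+2d\rho^{-2}\le\la$, and let $\ell>2\rho+1$. Choose a graph $G$ and a set $X$ as in the definition of $a_\ell(\la')$, with $|B(X,\ell)|\le2a_\ell(\la')|X|$.

Start with the subgraph induced by $B(X,\ell-\rho)$. Let every edge of $G$ leaving this set lead instead to the root of its own $q$-ary tree with $\rho$ levels, and give each leaf $q$ exits. Call the resulting piece $Y$. Following non-backtracking walks maps $Y$ into the subgraph induced by $B(X,\ell)$, injectively on the neighbours of each vertex. Comparing numbers of walks gives $\|A_Y\|\le\la'$. There are at most $2dq^\rho a_\ell(\la')|X|$ exits, all at distance $\ell$ from $X$.

Replace $Y$ by a finite cover of girth greater than $2\rho+2$, with the same number of sheets over each component, and replace $X$ by its preimage. Such a cover exists because free groups are residually finite. The norm bound and both statements about exits remain true.

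Among the edges meeting $X$, choose a maximal family with mutual distances greater than $2\rho$, and cut them. By maximality this creates at least $c|X|$ entrances, where $c=c(d,\rho)>0$. The new piece has depth $\ell$. The vertices at distance less than $\rho$ from an exit lie in the attached trees, and those at distance less than $\rho$ from an entrance form separate trees with one entrance each. Lemma~\ref{le:cut} now yields~\eqref{eq:block}.
\end{proof}

The last lemma explains why random shortcuts are hard to find. Let $U,W$ be disjoint finite sets and let $\sigma\subset U\times W$ be a uniform matching with $m$ pairs. A \emph{probe} names an element of $U\cup W$ and reveals its partner, or that it has none.

\begin{lemma}\label{le:probe}
Consider $T\le\frac12\min\{|U|,|W|\}$ adaptively chosen probes. Given the past, each probe reveals a new pair with probability at most $2m/\min\{|U|,|W|\}$. If $\cE\subset U\times W$ is fixed and every element lies in at most $\Delta$ pairs of $\cE$, then a pair of $\cE\cap\sigma$ is revealed with probability at most $4Tm\Delta/(|U||W|)$.
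\end{lemma}

\begin{proof}
Condition on the past. Let $U'\subset U$ and $W'\subset W$ consist of the elements that have been neither probed nor returned. Then $|U'|\ge|U|/2$ and $|W'|\ge|W|/2$. Exchanging two elements of $U'$, or two elements of $W'$, preserves the conditional law of $\sigma$. So all pairs in $U'\times W'$ are equally likely to belong to $\sigma$, each with probability at most $m/(|U'||W'|)$. Both claims follow by a union bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssn:proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Put $\xi=\omega/\beta>1$. By~\eqref{eq:sqrt} we may assume $\xi<q^g$. Let $\alpha$ be the parameter of the block, and fix $\rho$ with $\la_\alpha+2d\rho^{-2}\le\la$. We let an integer $J$ tend to infinity and put $R=gJ$.

\medskip\noindent{\bf The layers.}
Layer $0$ is the ball of radius $R$ around a vertex $s$ of the $d$-regular tree, with $q$ exits at each leaf. It has $E_0=dq^R$ exits. For $j=1,\dots,J$, let $N_j$ be the least multiple of $2d$ with $\beta N_j\ge E_{j-1}$. Layer $j$ consists of $N_j$ copies of the block and has $E_j=\omega N_j$ exits.

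To connect layers $j-1$ and $j$, add $(\beta N_j-E_{j-1})/d$ auxiliary vertices with $d$ exits each. List their exits and those of layer $j-1$ vertex by vertex. Deal them cyclically to the $N_j$ copies and join each to an entrance. Since $N_j\ge d$, this creates no multiple edges. From $\xi E_{j-1}\le E_j\le\xi E_{j-1}+2d\omega$ we get
\[ w:=E_J=\Theta(q^R\xi^J), \]
and $O(w)$ vertices have been used so far.

\medskip\noindent{\bf The core.}
A random regular graph has a bounded expected number of cycles of length at most $2\rho+2$. By (F1) there is therefore a Ramanujan graph $Y$ on $n_0=J^2w$ vertices in which the $\rho$-neighbourhoods of all but $O(\log n_0)$ edges induce trees. We call $Y$ the \emph{core}. Among the edges with such a neighbourhood, fix a maximal family $\cF_0$ with mutual distances greater than $2\rho$. All but $O(\log n_0)$ vertices lie within distance $2\rho+1$ of $\cF_0$, so $|\cF_0|=\Theta(n_0)$.

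Let $\cF$ be a uniform subset of $\cF_0$ of size $w/2$. Cut its edges to obtain a piece $Y'$, and join the $w$ entrances of $Y'$ to the exits of layer $J$. This gives a simple $d$-regular graph $G_0$ on $n=(1+o(1))n_0$ vertices. A path from an entrance of layer $1$ to the core crosses a block in every layer from an entrance to an exit. Hence
\begin{equation}\label{eq:depth}
\text{in $G_0$, the entrances of layer $1$ have distance at least $R$ from the core.}
\end{equation}
In particular, $s$ has distance at least $2R+1$ from the core in $G_0$.

\medskip\noindent{\bf The shortcuts.}
Choose greedily a set $U$ of at least $q^R/2$ vertex-disjoint edges between layers $0$ and $1$. Let $W$ be the set of the $w$ edges between layer $J$ and the core. Let $\sigma\subset U\times W$ be a uniform matching of size
\[ m=\lceil J^3w/q^R\rceil=O(J^3\xi^J)=o(q^R). \]
Consider a pair $(uu',yz)\in\sigma$, with $u$ in layer $0$ and $z$ in the core. We replace its two edges by the \emph{new edges} $uz$ and $yu'$. Doing this for all pairs produces a $d$-regular graph $G$. It is simple because $J\ge3$, the vertices $z$ are distinct, and the vertices $u'$ are distinct.

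Every edge of $G$ between pieces still joins an exit to an entrance, and we bound its contribution to $\ip f{A_Gf}$ by~\eqref{eq:amgm} with weight $\alpha$. The blocks, layer $0$ and the auxiliary vertices all satisfy~\eqref{eq:block}. On the core we apply Lemma~\ref{le:cut} together with
\[ \bigl|\ip h{A_Yh}-d\ip h1^2/n_0\bigr|\le2\sqrt q\,\|h\|^2\le\la_\alpha\|h\|^2. \]
Adding up, we obtain for every function $f$ on $G$
\[ \bigl|\ip f{A_Gf}-d\ip h1^2/n_0\bigr|\le\la\|f\|^2, \]
where $h$ depends linearly on $f$. Thus $\la_n\ge-\la$. Restricting to the subspace $\ip h1=0$, the min-max principle gives $\la_2\le\la$. So $G$ is always an $(n,d,\la)$-graph.

\medskip\noindent{\bf Shortest paths use a shortcut.}
A uniform target lies in the core with probability $1-o(1)$, so we fix a target $t$ in the core. By Lemma~\ref{le:cheb} with $\kappa=q$, the ball of radius $R-2\rho-2$ around $t$ in $Y$ has $\Omega(q^R)$ vertices. Hence $\Omega(q^R)$ edges $e\in\cF_0$ lie within distance $R-1$ of $t$ in $Y$. For each of them, fix a nearest endpoint $z_e$ and a shortest path in $Y$ from $t$ to $z_e$. This path does not contain $e$.

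The number of these edges that belong to $\cF$ is hypergeometric with mean $\mu=\Omega(q^R/J^2)$. Given $e\in\cF$, its path contains an edge of $\cF$ with probability $O(R/J^2)=o(1)$. By the inequalities of Chebyshev and Markov, with high probability at least $\mu/2$ entrances of $Y'$ can be reached from $t$ in at most $R-1$ steps inside $Y'$. The matching $\sigma$ misses all the corresponding edges of $W$ with probability at most $\exp(-m\mu/(2w))=e^{-\Omega(J)}$. Therefore, with high probability,
\begin{equation}\label{eq:short}
\dist_G(s,t)\le R+1+(R-1)=2R.
\end{equation}

Suppose that~\eqref{eq:short} holds. Every shortest path from $s$ to $t$ then contains a new edge. Layer $0$ is unchanged, so at most $R-1$ steps follow the last new edge, and these use edges of $G_0$. By~\eqref{eq:depth}, the last new edge cannot end in layer $0$ or $1$. It thus comes from a pair in $U\times D$, where $D$ is the set of edges of $W$ within $G_0$-distance $R-1$ of $t$. Note that $|D|=O(q^R)$.

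\medskip\noindent{\bf The shortcut stays hidden.}
Consider an algorithm with at most $T=q^R/J^4$ queries. If its output has at most $2R$ edges, let it also query all vertices of the output. Condition on $G_0$ and $t$. A query can be answered by probing the at most $d$ edges of $U\cup W$ at that vertex. If~\eqref{eq:short} holds and the algorithm succeeds, these probes reveal a pair in $U\times D$. By Lemma~\ref{le:probe} with $\Delta=O(|U|)$, this has probability $O((T+R)m/w)=O(1/J)$.

The average success probability thus tends to zero, so $\Q(n)\geq q^R/J^4$ for large $J$. The sizes $n=\Theta(J^2q^R\xi^J)$ have bounded ratios, and $n^{\gamma'}=\Theta(J^{2\gamma'}q^R)$. Since $\gamma'<1$ and $\Q$ is nondecreasing, the proposition follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
(i) Apply Proposition~\ref{prop:block} to the blocks of Lemma~\ref{le:slow}. Let $\ell\to\infty$ and then $\la'\uparrow\la$.

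(ii) The case $b=1$ follows from~\eqref{eq:sqrt}. For $b\ge2$, take a single vertex with $b$ entrances and $d-b$ exits, and put $\alpha=\sqrt{b/(d-b)}<1$. Its load is $b\alpha^{-1}+(d-b)\alpha=\la$, which exceeds $\la_\alpha$. So it is a $\la$-block of depth $1$ with $\omega/\beta=\kappa$.

(iii) The first claim again follows from~\eqref{eq:sqrt}. Let $\la>2\sqrt q$, put $\alpha=q^{-1/2}$ and choose $g\ge2$ with $2\sqrt q+2/g\le\la$. Take the $q$-ary tree with levels $1,\dots,g$, one entrance at the root and $q$ exits at each leaf. Pick two leaves whose only common ancestor is the root, and join one exit of each to form an edge. Give both halves of this edge weight $1$.

Put $y_i=\alpha+i(1-\alpha)/g$. On the paths from the root to the two leaves, give the edge between levels $i$ and $i+1$ weight $y_i$ at the parent and $y_i^{-1}$ at the child. Use the standard weights elsewhere. The root has load at most $2\sqrt q+2/g$. Since $y+y^{-1}$ decreases on $(0,1]$, a vertex at level $i\geq2$ on these paths has load
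\[ y_{i-1}^{-1}+y_i+(q-1)\alpha\le\alpha^{-1}+\alpha+1/g+(q-1)\alpha=2\sqrt q+1/g. \]
We have found a $\la$-block of depth $g$ with $\omega/\beta=q^g-2$, so $\gamma'>1/2$.

For the last claim let $g\ge2$. The complete graph on $d+1$ vertices with one edge removed has two unpaired half-edges. Join $g-1$ copies of it in a chain, put an entrance at one end, and attach a vertex with $q$ exits at the other. This piece $Y$ has depth $g$ and $\omega/\beta=q$, so that $\gamma'=g/(g+1)$.

At $\alpha=1$, the nonnegative matrix of the form $\ip f{A_Yf}+\Phi_Y(f)$ has simple largest eigenvalue $d$ with constant eigenvector. The derivative of this eigenvalue in $\alpha$ is $(q-1)/|Y|>0$. For $\alpha$ slightly below $1$, both the eigenvalue and $\la_\alpha$ are therefore less than $d$. Hence $Y$ is a $\la$-block for all $\la$ close enough to $d$. Since $g$ is arbitrary, the claim follows.
\end{proof}

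\section{The case of a uniform source}\label{sec:uniform}

We now need balls that grow quickly and then slowly around every vertex. We obtain them by lifting a graph of smaller degree.

\subsection{An auxiliary lemma on lifts}

A signing of the edges of a graph defines a two-sheeted cover, called a $2$-lift. Its eigenvalues are those of the original graph together with those of the signed adjacency matrix, see Bilu and Linial~\cite{BL}.

\begin{lemma}\label{le:lift}
Let $N$ be a power of two. Every $\Delta$-regular graph has an $N$-sheeted cover, obtained by successive $2$-lifts, whose adjacency matrix has norm at most $7\sqrt\Delta$ on the functions that sum to zero on each fibre.
\end{lemma}

\begin{proof}
A maximum cut contains at least half of the edges at each vertex. Removing such cuts repeatedly, we split the graph into bipartite graphs of maximal degrees at most $\Delta,\Delta/2,\Delta/4,\dots$ By (F3), it has a signing of norm at most $2\sqrt\Delta/(1-2^{-1/2})<7\sqrt\Delta$. Take the corresponding $2$-lift and repeat.
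\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

\begin{proof}[Proof of the lower bound]
It suffices to show that, for $\eps\in(0,1/4)$ and $d$ large in terms of $\eps$,
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}\frac{\log\Q^\circ(n)}{\log n}\ge\gamma-3\eps.
\end{equation}
By~\eqref{eq:sqrt} we may assume $\gamma\ge\frac12+\eps$, and hence $\kappa\le d^{1-2\eps}$. Let $b$ be the largest even integer not exceeding $q/(100\kappa)$, and write $q=kb+e$ with $0\le e<b$. For large $d$,
\begin{equation}\label{eq:par}
99\kappa\le k\le200\kappa,\qquad 0.9d\le kb\le d,\qquad k/d\le200d^{-2\eps}.
\end{equation}
With $d$ and $\la$ fixed, we let an integer $R$ tend to infinity.

\medskip\noindent{\bf The base graph.}
Applying Lemma~\ref{le:lift} to the complete graph on $k+1$ vertices gives a $k$-regular graph $H$ with $k^{2R}\le|H|<2k^{2R}$ and nontrivial eigenvalues of modulus at most $7\sqrt k$. Define a $q$-regular graph $H'$ on $H\times\{1,\dots,b\}$ as follows. Join $(x,i)$ to $(y,j)$ whenever $xy$ is an edge of $H$, and place a fixed $e$-regular graph on each set $\{x\}\times\{1,\dots,b\}$. The nontrivial eigenvalues of $H'$ have modulus at most $7b\sqrt k+e\le8q/\sqrt k$.

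Let $G_0$ be a cover of $H'$ as in Lemma~\ref{le:lift}, with $b^R\le N<2b^R$ sheets. Its number of vertices is $n=\Theta((k^2b)^R)$, so $d^R\le n=O((kd)^R)$. Adding to $G_0$ any perfect matching that avoids its edges gives an $(n,d,\la)$-graph, because
\[ \max\{8q/\sqrt k,\,7\sqrt q\}+1\le9d/\sqrt k\le d/\sqrt\kappa\le\la. \]

The projection of a point mass onto the functions that are constant on fibres has squared norm $1/N$. So the law of simple random walk on $G_0$ after $R$ steps has squared $\ell^2$-norm at most
\[ \frac1n+\frac1N\Bigl(\frac{64}k\Bigr)^R+\Bigl(\frac{49}q\Bigr)^R\le\frac1L,\qquad\text{where }L=\Bigl(\frac d{100}\Bigr)^R. \]
By the Cauchy--Schwarz inequality, every ball of radius $R$ in $G_0$ has at least $L$ vertices.

Call the fibres of the last $2$-lift \emph{twins}. Let $G_*$ be $G_0$ with an edge added inside each twin, and write $\dist_*$ for its metric. The projection of $G_*$ onto $H$ does not increase distances. Therefore
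\begin{equation}\label{eq:balls}
\text{a ball of radius $j$ in $G_*$ has $O(\min\{d^j,b^Rk^j\})$ vertices.}
\end{equation}
Put $\ell=2R+3$. As $(k-1)^{\ell+2}=o(|H|)$, independent uniform vertices $s,t$ satisfy, with high probability,
\begin{equation}\label{eq:apart}
\dist_*(s,t)>\ell+2.
\end{equation}

\medskip\noindent{\bf The shortcuts.}
Let $U$ be the set of twins lying over vertices $(x,i)$ with $i\le b/2$, and let $W$ be the set of remaining twins. Both have $n/4$ elements. Let $\sigma\subset U\times W$ be a uniform matching of size $m=\lceil Rn^2/L^2\rceil$, independent of $s,t$. By~\eqref{eq:par} we have $m/n=O(R(10^4k/d)^R)=o(1)$.

For every pair $(\{u,u'\},\{v,v'\})\in\sigma$ whose twins are not adjacent in $G_0$, perform a \emph{switch}: replace the edges $uu',vv'$ of $G_*$ by $uv,u'v'$ or by $uv',u'v$, according to an independent fair coin. The result $G$ is an $(n,d,\la)$-graph containing $G_0$.

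Every vertex has $G_0$-neighbours in twins of both classes. So the $G_0$-ball of radius $R+1$ around $s$ meets at least $L/(2d)$ twins of $U$, and the one around $t$ meets at least $L/(2d)$ twins of $W$. The number of pairs of $\sigma$ between these two families has mean $\mu=\Omega(R)$. Its variance is at most $\mu+o(\mu^2)$, since two distinct pairs both belong to $\sigma$ with probability at most $(1+o(1))(16m/n^2)^2$. Under~\eqref{eq:apart}, each such pair is switched and joins the two balls with probability at least $1/2$. Hence $\dist_G(s,t)\le\ell$ with high probability.

\medskip\noindent{\bf The shape of short paths.}
Number the edges at each vertex by $1,\dots,d$, with the edge outside $G_0$ last. Each of the $d^\ell$ words of length $\ell$ then describes a walk from $s$. Follow one word, probing the current twin at each step. By Lemma~\ref{le:probe}, the walk uses edges of two different switches with probability at most $\ell^2(8m/n)^2$. Since $t$ is uniform and independent of $(G,s)$, the probability that some path of length at most $\ell$ from $s$ to $t$ uses two switches is
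\[ O\bigl(\ell^3d^\ell m^2/n^3\bigr)=O\bigl(R^5(10^8k/d)^R\bigr)=o(1). \]

Under~\eqref{eq:apart}, any other path of length at most $\ell$ from $s$ to $t$ uses exactly one switch. Let $P$ be the twin at which its first switched edge starts, and $P'$ the twin at which its last switched edge ends. Then $P\ne P'$ by~\eqref{eq:apart}, and
\[ \dist_*(s,P)+\dist_*(P',t)\le\ell. \]
By~\eqref{eq:balls} and $kb\le d$, the number of choices of $(P,P')$ that satisfy this inequality with one of the two distances exceeding $(1+\eps)R$ is
\[ O\Bigl(\sum_{j>(1+\eps)R}d^{\ell-j}b^Rk^j\Bigr)=O\bigl(d^{2R}(k/d)^{\eps R}\bigr). \]
Each is matched by $\sigma$ with probability at most $16m/n^2=O(R/L^2)$. So one of them is matched with probability $O(R(10^4(k/d)^\eps)^R)$, which tends to zero for large $d$ by~\eqref{eq:par}.

Let $\cE\subset U\times W$ consist of the pairs with one twin within $G_*$-distance $(1+\eps)R$ of $s$ and the other within the same distance of $t$. We have shown that, with high probability, every shortest path from $s$ to $t$ has length at most $\ell$ and uses a switch from $\cE$.

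\medskip\noindent{\bf The shortcut stays hidden.}
Consider an algorithm with at most $T=d^{(1-2\eps)R}$ queries. Let it also query the vertices of its output if this has length at most $\ell$. Given $s$ and $t$, each query is answered by one probe and at most one coin. By Lemma~\ref{le:probe} with $\Delta=O(d^{(1+\eps)R})$, a pair of $\cE$ is revealed with probability
\[ O\bigl((T+\ell)R\,d^{(1+\eps)R}/L^2\bigr)=O\bigl(R(10^4d^{-\eps})^R\bigr)=o(1). \]
Hence $\Q^\circ(n)\geq d^{(1-2\eps)R}$ for large $R$. The sizes $n=O((kd)^R)$ have bounded ratios, so the left side of~\eqref{eq:goal} is at least
\[ \frac{(1-2\eps)\log d}{\log d+\log(200\kappa)}\ge(1-2\eps)\Bigl(\gamma-\frac{\log200}{\log d}\Bigr)\ge\gamma-3\eps \]
for large $d$.
\end{proof}

\end{document}
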